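\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vO}{\mathcal{O}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\vm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

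\title{On Kontsevich's Hecke Operators: The Non-archimedean Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint spectrum of the Hecke operators for $\PGL_2$ on the projective line with four parabolic points, over a non-archimedean local field of odd residual characteristic and for every value of the cross-ratio. All but finitely many eigenfunctions are attached, by a closed formula, to the wildly ramified characters of the four quadratic twists of the Legendre curve. We also list the remaining ones. In the case of bad reduction most of them are governed by a Bethe equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}

Let $F$ be a non-archimedean local field with ring of integers $\vO$, maximal ideal $\vp=\varpi\vO$, valuation $v$, and residue field $k$ of \emph{odd} order $q$. Fix $t\in F-\{0,1\}$ and put
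\[
\Phi(x,y,z)=(xy+yz+zx-t)^2+4xyz(1+t-x-y-z),\qquad
\Theta_d(w)=2|w|^{-1/2}\id_{dF^{\times2}}(w),\qquad \Theta=\Theta_1 .
\]
Consider $\PGL_2$-bundles on $\PP^1$ with parabolic structures at $0,1,t,\infty$. The square-integrable half-densities on a component of their moduli space form the space $L^2(F)$. The Hecke operator at $x\in F-\{0,1,t\}$ is given by Kontsevich's formula \cite[\S2.4]{Ko}
\begin{equation}\label{eq:Hecke}
H_x\ph(y)=\int_F K(x,y,z)\ph(z)\ud z,\qquad K(x,y,z)=\Theta(\Phi(x,y,z)).
\end{equation}
Etingof, Frenkel and Kazhdan proved the following \cite[\S3 and \S5]{EFK}.

\begin{theorem}\label{thm:EFK}
The operators $H_x$ are compact and self-adjoint. They commute, depend norm-continuously on $x$, and have zero common kernel.
\end{theorem}

The kernel $K$ is symmetric in its three variables. So a joint eigenvector $\ph$ with eigenvalues $\beta(x)$ satisfies $\beta(x)\ph(y)=\beta(y)\ph(x)$ almost everywhere. As noted in \cite{EFK}, eigenvectors and eigenvalues are therefore the same functions: each joint eigenspace is a line, and it contains a unique $\ph\neq0$ with
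\begin{equation}\label{eq:Eigen}
H_x\ph=\ph(x)\ph\qquad\text{for all }x\in F-\{0,1,t\}.
\end{equation}
We reserve the word \emph{eigenfunction} for these $\ph$. The purpose of this paper is to find all of them.

The substitutions $z\mapsto 1-z$ and $z\mapsto z/t$, made in all three variables, replace $t$ by $1-t$ and $1/t$ and multiply $\Phi$ by a square. We may therefore assume
\[
|t|\leq 1=|1-t|,\qquad N:=v(t)\geq0 .
\]
Let $E$ be the elliptic curve $Y^2=f(X):=X(X-1)(X-t)$. It has good reduction if and only if $N=0$. Its $2$-torsion points are $T_\infty=0$ and $T_e=(e,0)$ for $e\in\{0,1,t\}$. They act on the $X$-line by $\tau_\infty(z)=z$ and $\tau_e(z)=e+f'(e)/(z-e)$, and on $L^2(F)$ by $S_e\ph=|\tau_e'|^{1/2}\,\ph\circ\tau_e$. The $S_e$ commute with the $H_x$. Hence an eigenfunction has \emph{signs} $\eps_e$, defined by $S_e\ph=\eps_e\ph$, and $\eps_t=\eps_0\eps_1$.

The \emph{singular discs} are
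\[
D_\infty=\{|z|>1\},\quad D_0=\{|z|<|t|\},\quad D_1=\{|z-1|<1\},\quad D_t=\{|z-t|<|t|\};\qquad D_e=\tau_eD_\infty .
\]
A point outside them is called \emph{regular}, and so is a point of $E$ above it. Let $V\subset L^2(F)$ be the space of functions which are constant on $x(1+\vp)$ for every regular $x$, have the form $|z|^{-1}(A+Bv(z))$ on $D_\infty$, and have the form $A_e+B_ev(z-e)$ on each of the other $D_e$. There are $(N+1)(q-1)-2$ regular cosets $x(1+\vp)$, so that
\begin{equation}\label{eq:DimV}
\dim V=(N+1)(q-1)+6 .
\end{equation}

Let $d$ run through representatives of $F^\times/F^{\times2}$ with $v(d)\in\{0,1\}$, and put $\ell_d=\sqrt d\,F$. Write $s_P=-X_P/Y_P$, so that $s_P^2=\zeta(X_P)$ with $\zeta(z)=z/((z-1)(z-t))$. Consider the subgroups of $E(\Fb)$
\[
E_d=\{P: X_P\in F,\ Y_P\in\ell_d\}\cup\{0\},\qquad U=\{P:|X_P|>1\}\cup\{0\},\qquad U_d=U\cap E_d .
\]
Thus $E_d$ is the group of $F$-points of the quadratic twist of $E$ by $d$. A character $\chi$ of $E_d$ is \emph{wild} if it is non-trivial on $U_d$. It then has an \emph{additive parameter} $a\in\ell_d$ with $|a|>q$ (Definition \ref{def:Add}). We attach to it the Bessel function
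\begin{equation}\label{eq:Bessel}
B_\chi(\zeta)=\int_{U_d}\chi(R)\,\Theta_d(s_R^2-\zeta)\ud R\qquad(\zeta\in\vp-\{0\})
\end{equation}
and the function
\begin{equation}\label{eq:Wild}
\ph_\chi(x)=\begin{cases}
|aY_P|^{-1/2}\sum_{\pm}\chi(\pm P)\,\gamma(\pm2as_P)&\text{if $x=X_P$ is regular and }P\in E_d,\\
0&\text{if $x=X_P$ is regular and }P\notin E_d,\\
|x|^{-1}B_\chi(\zeta(x))&\text{if }x\in D_\infty,\\
\chi(T_e)\nu_e\,|\tau_e'(x)|^{1/2}\ph_\chi(\tau_ex)&\text{if }x\in D_e,\ e\neq\infty .
\end{cases}
\end{equation}
Here $\gamma$ is the Weil index. With $\eta$ the quadratic character of $k^\times$, the signs $\nu_0,\nu_1,\nu_t$ are the $v(a)$-th powers of $\eta(-1),\eta(d(t-1)),\eta(d(1-t))$ if $d$ is a unit, and are $1$ otherwise. We put $\nu_\infty=1$.

\begin{theorem}\label{thm:Wild}
For every wild $\chi$ the function $\ph_\chi=\ph_{\chi^{-1}}$ is an eigenfunction. As $d$ varies and $\chi$ runs through the wild characters of $E_d$ up to inversion, the $\ph_\chi$ form an orthogonal basis of $V^\perp$. Moreover $\|\ph_\chi\|^2=\Vol(E_d)/|a|$.
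\end{theorem}

The remaining eigenfunctions lie in $V$, and we call them \emph{tame}. Put $\delta=q^{-1/2}$ and $\kappa=1-q^{-1}$. For a non-trivial character $\mu$ of $k^\times$ put
\[
J(\mu)=q^{-1}\mu(-4)^{-1}\sum_{w\in k^\times}\mu(w)\eta(1-w).
\]
For a quasi-character $\mu$ of $F^\times/(1+\vp)$ with $\xi=\mu(\varpi)$ put
\begin{equation}\label{eq:cFunction}
W_\mu(x)=c(\mu)\mu(x)+c(\mu^{-1})\mu^{-1}(x),\qquad
c(\mu)=\begin{cases}
\dfrac{(\xi-\delta)^2(1+\delta\xi)}{(1-\delta\xi)(\xi^2-1)}&\text{if }\mu|_{\vO^\times}=1,\\[2ex]
\dfrac{1-\delta^2\xi^2}{\xi^2-1}&\text{if }\mu|_{\vO^\times}=\eta,\\[2ex]
J(\mu)&\text{otherwise}.
\end{cases}
\end{equation}
The singularities of $W_\mu$ at $\xi^2=1$ are removable, and we remove them. The two unramified $\mu$ with $\xi=\delta^{\pm1}$ are excluded. A \emph{Bethe pair} is a pair $(\mu,\eps)$, with $\mu$ taken up to inversion and $\eps=\pm1$, such that $W_\mu(t/x)=\eps W_\mu(x)$ for all $x\in F^\times$. For $\mu^2\neq1$ this is the equation
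\begin{equation}\label{eq:Bethe}
\mu(t)\,c(\mu)=\eps\,c(\mu^{-1}).
\end{equation}
Finally, for a unit $x$ put $b(x)=1-2/\bar x\in k$. In \S\ref{sec:Spherical} we recall the spherical functions $u_\pi:k\to\C$ of $\PGL_2(k)$ relative to the diagonal torus. For the principal series they are
\begin{equation}\label{eq:Legendre}
u_\mu(b)=-\sum_{w\in k^\times}\mu(w)\,\eta(w^2-2bw+1).
\end{equation}

\begin{theorem}\label{thm:Tame}
A tame eigenfunction equals $|x|^{-1}\bigl(\kappa(v(1/x)-1)+\lambda\bigr)$ on $D_\infty$ for some constant $\lambda$. The following is a complete list of the tame eigenfunctions, without repetition. In each case the values not mentioned are determined by the signs.
\begin{itemize}
\item[(1)] Two functions which vanish at all regular points. They have $\lambda=\kappa$, $\eps_1=-1$ and $\eps_0=\pm1$.
\item[(2)] One function for each of the $N+3$ Bethe pairs $(\mu,\eps)$ with $\mu$ unramified. It equals $|x|^{-1/2}W_\mu(x)$ at regular $x$, and has $\lambda=\kappa+W_\mu(1)$, $\eps_1=1$, $\eps_0=\eps$.
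\item[(3)] If $N=0$, one function for each of the $q$ solutions $u:\PP^1(k)\to\C$ of the system \eqref{eq:System}. It equals $-u(\bar x)/q$ at regular $x$, and has $\lambda=-2/q$, $\eps_e=u(\bar e)$.
\item[(4)] If $N\geq1$, one function for each of the $N(q-2)+1$ Bethe pairs $(\mu,\eps)$ with $\mu$ ramified. It equals $-u_\mu(b(x))/q$ at regular units and $|x|^{-1/2}W_\mu(x)$ for $|t|<|x|<1$. It has $\lambda=-2/q$, $\eps_1=\mu(-1)$, $\eps_0=\eps$.
\item[(5)] If $N\geq1$, one function for each of the $q-1$ pairs formed by a cuspidal representation $\pi$ of $\PGL_2(k)$ and a sign $\eps$. It equals $-u_\pi(b(x))/q$ at regular units and vanishes for $|t|<|x|<1$. It has $\lambda=-2/q$, $\eps_1=u_\pi(-1)$, $\eps_0=\eps$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:Main}
\begin{itemize}
\item[(1)] Tate duality and $\chi\mapsto\ph_\chi$ give a bijection from the complement of a finite subset of $H^1(F,E\rtimes\{\pm1\})$ onto the set of non-tame eigenfunctions.
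\item[(2)] There are $((N+1)(q-1)+2)(q-1)q^{n-2}$ eigenfunctions $\ph_\chi$ with $|a|=q^n$ for each $n\geq2$, and $4(q-1)q^{n-1}$ with $|a|=q^{n+1/2}$ for each $n\geq1$.
\item[(3)] All values of the non-tame eigenfunctions lie in cyclotomic fields.
\end{itemize}
\end{corollary}

\begin{remark}
Over $\mathbb R$ and $\C$ the spectrum of \eqref{eq:Hecke} is described by Lam\'e opers \cite{EFK}. Over a non-archimedean field there is no differential equation. The description of the Hecke spectrum over such fields is singled out as an unsolved problem by Kontsevich--Odesskii \cite{KO} and by Braverman--Kazhdan \cite[\S1.2]{BK22}, who ask for a relation with Galois data. Theorems \ref{thm:Wild} and \ref{thm:Tame} solve this problem in its first non-trivial case, that of four points, when $q$ is odd. Residual characteristic $2$ and other curves are not treated here.
\end{remark}

\begin{remark}
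The closest earlier work is \cite[\S6]{EFK}. There the eigenvalues of \eqref{eq:Hecke} are proved to be algebraic, as stated in \cite{Ko}. For good reduction a first finite batch of them is computed. Up to five exceptions it agrees with the Hecke spectrum over $k$, for which see \cite[\S0.1]{Ko} and \cite{dB}. Thus the eigenfunctions in the case $N=0$ of Theorem \ref{thm:Tame} were already known. We have not found Theorem \ref{thm:Wild}, or the case $N\geq1$ of Theorem \ref{thm:Tame}, in the literature.
\end{remark}

\begin{remark}
The twists of $E$ are the spectral curves of the underlying Hitchin system. Smooth spectral curves were used to build Hecke eigenfunctions by Braverman--Kazhdan--Polishchuk \cite{BKP}, for square-zero thickenings of curves over finite fields. In other directions, Polishchuk \cite{Po} has extended the compactness in Theorem \ref{thm:EFK} to higher genus. Braverman--Kazhdan \cite{BK26} attach Hecke eigenvalues to square-integrable representations, for $\PP^1$ with trivializations at two points.
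\end{remark}

\subsection{Notation and Convention}

The absolute value, with $|\varpi|=q^{-1}$, and the valuation are extended to an algebraic closure $\Fb$. We write $u\approx u'$ if $u=u'(1+m)$ with $|m|<1$. As $q$ is odd, we have $\Theta_d(w)=\Theta_d(w')$ for $w\approx w'$ in $F$. We put $\eta(0)=0$, and extend $\eta$ to $F^\times$ by $\eta(\varpi)=1$.

We take $\Vol(\vO)=1$. The line $\ell_d$ carries the measure $\mathrm d(\sqrt d\,w)=|d|^{1/2}\ud w$, and $\mathrm d^\times u=\mathrm du/|u|$. We write $\vm_d=\{s\in\ell_d:|s|<1\}$.

Fix a character $\psi$ of $F$ which is trivial on $\vO$ but not on $\vp^{-1}$. For $b\in F^\times$ the Weil index is
\[
\gamma(b)=|b|^{1/2}\int\psi(bw^2)\ud w,
\]
taken over any ball centered at $0$ which contains $\{|bw^2|\leq q\}$. It equals $1$ for even $v(b)$ and $\eta(b)\gamma(\varpi)$ for odd $v(b)$. Also $\gamma(-b)=\overline{\gamma(b)}=\gamma(b)^{-1}$.

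The equation \eqref{eq:Eigen} concerns every $x$ and almost every $y$. Accordingly, in $K(x,y,z)$ we always assume that $x,y\in F-\{0,1,t\}$ and that $y$ is none of the four points $\tau_ex$.

\subsection{Outline of Proof}

The roots of $\Phi(X_P,X_Q,\cdot)$ are $X_{P\pm Q}$. A function in $V^\perp$ has mean zero on the image of each coset of $U$, so in \eqref{eq:Hecke} it sees only the germs of $K$ at these two roots. We compute the germs in \S\ref{sec:Kernel}. At a regular root the integral is a Gauss integral. This makes the WKB expression in the first line of \eqref{eq:Wild} exact.

Near the singular points the WKB expression breaks down. There we use \eqref{eq:Bessel}, an analogue of the classical Mehler--Dirichlet integral. The main step, in \S\ref{sec:Bessel}, is a product formula for $B_\chi$. We prove it for the additive group first, and then show that the integrals involved cannot distinguish the formal group of $E$ from the additive group. No logarithm is used, so the argument covers all conductors and positive characteristic. Theorem \ref{thm:Wild} follows in \S\ref{sec:Wild}.

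It follows that $V$ is stable under the $H_x$. In \S\ref{sec:Radial} and \S\ref{sec:Cuspidal} we derive necessary conditions on a tame eigenfunction from a few instances of \eqref{eq:Eigen}. They leave at most $\dim V$ candidates, so all candidates occur.

\section{The Hecke Kernel}\label{sec:Kernel}

\subsection{Discs and Cells}

As a polynomial in $z$,
\begin{equation}\label{eq:Quadratic}
\Phi=(x-y)^2z^2-2A(x,y)z+(xy-t)^2,\qquad A(x,y)=(x+y)(xy+t)-2(1+t)xy .
\end{equation}
Its discriminant is $16f(x)f(y)$. Let $x=X_P$ and $y=X_Q$. The addition law reads $X_{P\pm Q}=(A\mp2Y_PY_Q)/(x-y)^2$. Writing $z_\pm=X_{P\pm Q}$, we get the well-known identities
\begin{equation}\label{eq:Roots}
\Phi=(x-y)^2(z-z_+)(z-z_-),\quad (x-y)^2(z_+-z_-)=-4Y_PY_Q,\quad (x-y)^2z_+z_-=(xy-t)^2 .
\end{equation}
Translation by $T_e$ is the map $(X,Y)\mapsto(\tau_eX,\tau_e'(X)Y)$. Translating both $P$ and $Q$ preserves $z_\pm$, and multiplies $(x-y)^2$ by the square $\tau_e'(x)\tau_e'(y)$. Hence $|\tau_e'(x)\tau_e'(y)|^{1/2}K(\tau_ex,\tau_ey,z)=K(x,y,z)$, and likewise for any two of the variables. So $S_e$ commutes with $H_x$, and for measurable $D\subset F$ we have
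\begin{equation}\label{eq:Symmetry}
|\tau_e'(x)|^{1/2}\int_{\tau_eD}K(\tau_ex,y,z)\ph(z)\ud z=\int_DK(x,y,z)\,S_e\ph(z)\ud z .
\end{equation}

A regular $x\in\Fb$ satisfies $|t|\leq|x|\leq1$ and $|f(x)|=|x|^2$. So $|Y_P|=|X_P|$ and $|s_P|=1$ for regular $P$. We call $\{z:z\approx x\}$ a \emph{regular disc}. The regular and singular discs partition $\PP^1(\Fb)$. A \emph{cell} is the set of $F$-points of a disc, when this set is non-empty. A function on a cell is \emph{flat} if it is constant, or, in the case of $D_\infty$, a multiple of $|z|^{-1}$. The $S_e$ preserve flatness and the space $V$.

The parameter $s$ identifies $U$ with the formal group of $E$ on $\{|s|<1\}$; see \cite[IV.1 and VII.2]{Si}. Therefore
\begin{equation}\label{eq:Formal}
s_{-R}=-s_R,\qquad s_{R-R'}\approx s_R-s_{R'}\qquad(R,R'\in U).
\end{equation}
It maps $U_d$ onto $\vm_d$, and translations become isometries. So $\mathrm dR:=\mathrm ds_R$ is a Haar measure on $U_d$, which we extend to $E_d$. For $z,z'\in D_\infty$ we have $\zeta(z)-\zeta(z')\approx1/z-1/z'$. Thus $\zeta$ identifies the cell $D_\infty$ with $\vp$, and $\mathrm d\zeta=|z|^{-2}\ud z$.

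\begin{lemma}\label{lem:Cells}
\begin{itemize}
\item[(1)] For regular $P$ and $R,R'\in U$ we have $X_{P+R}\approx X_P$, $Y_{P+R}\approx Y_P$ and $X_{P+R}-X_{P+R'}\approx2Y_Ps_{R-R'}$.
\item[(2)] The points $X_P$ and $X_{P'}$ lie in the same disc if and only if $P'\in\pm P+U$.
\item[(3)] If $P\in E_d$ is regular, then $d$ is a unit and $R\mapsto z=X_{P+R}$ is a bijection from $U_d$ onto the cell of $X_P$. We have $\mathrm dz=|Y_P|\ud R$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $x=X_P$ and $R\neq0$. The addition law gives
\[
X_{P+R}-x=\frac{-2Y_PY_R+X_Rf'(x)+x(t-x^2)}{(X_R-x)^2}.
\]
We have $|Y_PY_R|=|x||X_R|^{3/2}$ and $|f'(x)|\leq|x|$. So the first term of the numerator dominates, and $X_{P+R}-x\approx2Y_Ps_R$. In particular $X_{P+R}\approx x$. The same estimate for the pair $(P+R,-R)$ gives $Y_{P+R}\approx Y_P$. For the pair $(P+R',R-R')$ it gives the last assertion.

(2) The preimage of $D_e$ is $T_e+U$. Let $P$ be regular and defined over a finite extension $L/F$. By (1), the map $R\mapsto X_{P+R}$ from $U(L)$ to the $L$-points of the disc of $X_P$ becomes, after rescaling, an isometry of a compact ball into itself. It is therefore bijective.

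(3) The valuation of $f(X_P)$ is even, so $d$ is a unit. The rest follows from (1) as in (2).
\end{proof}

\subsection{Germs of the Kernel}

\begin{lemma}\label{lem:Germs}
Let $x=X_P$ and $y=X_Q$, with $Q\in E_d$.
\begin{itemize}
\item[(1)] The function $K(x,y,\cdot)$ is flat on each cell whose disc contains neither $z_+$ nor $z_-$.
\item[(2)] Let $x\in D_\infty$ and let $y$ be regular. Then $K(x,y,X_{Q+R})=|xY_Q|^{-1}\Theta_d(s_R^2-\zeta(x))$ for $R\in U_d$. Outside the cell of $y$ we have $K(x,y,z)=2|x|^{-1}|z-y|^{-1}$.
\item[(3)] Let $x,y\in D_\infty$. Then $K(x,y,z)=2|xy|^{-1}$ for $z\in\vO$, and for $z\in D_\infty$
\[
K(x,y,z)=|xyz|^{-1}\Theta\bigl((\zeta(z)-s_{P+Q}^2)(\zeta(z)-s_{P-Q}^2)\bigr).
\]
\item[(4)] Let $x,y$ be regular. Then $z_+$ and $z_-$ lie in different discs. If $P\notin E_d$, these discs contain no $F$-point. Suppose $P\in E_d$ and put $R=P+Q$. If $R$ is regular, then $X_PX_QX_R\in dF^{\times2}$ and
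\[
K(x,y,X_{R+R'})=\Theta(-8Y_PY_QY_R\,s_{R'})\qquad(R'\in U_d).
\]
If $R\in U$, then $K(x,y,z)=|Y_Pz|^{-1}\Theta_d(s_R^2-\zeta(z))$ for $z\in D_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
We use \eqref{eq:Roots} throughout. (1) On such a cell, $z-z_\pm$ is $\approx$ to a constant, or to $z$ if the cell is $D_\infty$.

(2) Both roots lie in the disc of $y$, and outside it $\Phi\approx x^2(z-y)^2$. For $z=X_{Q+R}$, Lemma \ref{lem:Cells} and \eqref{eq:Formal} give $\Phi\approx4x^2Y_Q^2s_{R-P}s_{R+P}\approx4x^2Y_Q^2(s_R^2-s_P^2)$.

(3) Both roots lie in $D_\infty$, and $\Phi=(xy-t)^2(1-z/z_+)(1-z/z_-)$. For $z\in D_\infty$ we have $1-z/z_\pm\approx z(\zeta(z)-s_{P\pm Q}^2)$.

(4) Neither $2P$ nor $2Q$ lies in $U$, so the discs differ by Lemma \ref{lem:Cells} (2). If $P\notin E_d$, then $Y_PY_Q\notin F$ and $z_\pm$ are Galois conjugate. A disc with an $F$-point is Galois stable, so it contains neither of them.

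Let $P\in E_d$. If $Y=\alpha X+\beta$ is the line through $P$ and $Q$, then $\beta\in\ell_d$ and $X_PX_QX_R=\beta^2$. For regular $R$ and $z=X_{R+R'}$ we have $\Phi\approx(x-y)^2(z_+-z_-)\cdot2Y_Rs_{R'}$. For $R\in U$ we have $Y_Q\approx-Y_P$, hence $(x-y)^2z_+\approx4Y_P^2$. On $D_\infty$ this gives $\Phi\approx(x-y)^2z(z-z_+)\approx4Y_P^2z^2(s_R^2-\zeta(z))$.
\end{proof}

\section{Bessel Functions of the Formal Group}\label{sec:Bessel}

\subsection{Elementary Integrals}

For $\alpha\in F^\times$, two-to-one changes of variables give
\begin{equation}\label{eq:Push}
\int_F\Theta_d(w)h(w)\ud w=\int_{\ell_d}h(s^2)\ud s,\qquad
\int_{\ell_d}\Theta_d(s^2-\alpha)h(s)\ud s=\int_{\ell_d}h\Bigl(\frac{u+\alpha/u}{2}\Bigr)\ud^\times u .
\end{equation}
If $\alpha\in\vp$, then $|u+\alpha/u|<1$ means that $|\alpha|<|u|<1$. Hence
\begin{equation}\label{eq:Log}
\int_{\vm_d}\Theta_d(s^2-\alpha)\ud s=\kappa\,(v(\alpha)-1+v(d))\qquad(\alpha\in\vp-\{0\}).
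\end{equation}
In this section $\chi$ is a non-trivial character of $U_d$. By \eqref{eq:Log} we have $|B_\chi(\zeta)|\leq v(\zeta)$, so $B_\chi\in L^2(\vp)$. The function $B_\chi=B_{\chi^{-1}}$ is real. Note that $\chi\neq\chi^{-1}$, because the finite quotients of $U_d$ have odd order.

\begin{definition}\label{def:Add}
Let $r$ be the least radius such that $\chi$ is non-trivial on $U_d(r)=\{R\in U_d:|s_R|\leq r\}$. By \eqref{eq:Formal} there is $a\in\ell_d$ with $|a|=q/r$, unique up to a factor in $1+\vp$, such that $\chi(R)=\psi(as_R)$ on $U_d(r)$. This is the \emph{additive parameter} of $\chi$.
\end{definition}

\begin{lemma}\label{lem:Gauss}
For $c\in\ell_d-\{0\}$ we have
\[
\int_{U_d}\chi(R)\,\Theta(cs_R)\ud R=|ac|^{-1/2}\gamma(a/c),\qquad
\int_{U_d}\chi(R)\,v(s_R)\ud R=\frac1{\kappa|a|}.
\]
\end{lemma}
\begin{proof}
The functions $\Theta(cs_R)$ and $v(s_R)$ are constant on each non-trivial coset of $U_d(r)$. So we may restrict to $|s_R|\leq r$ and replace $\chi(R)$ by $\psi(as_R)$. By \eqref{eq:Push} the first integral becomes $|c|^{-1}\int_{|aw^2/c|\leq q}\psi(aw^2/c)\ud w$.

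On $\{|s|\leq r\}$ the function $v$ is a constant plus the sum of the characteristic functions of the smaller balls centered at $0$. On these balls $\psi(as)=1$, and their volumes are $|a|^{-1}q^{-n}$ with $n\geq0$. This gives the second integral.
\end{proof}

\subsection{Inversion and Completeness}

\begin{lemma}\label{lem:Inversion}
The function $B_\chi$ is orthogonal to $1$ and $v$ in $L^2(\vp)$. For every $d'$ and $R\in U_{d'}$ we have
\[
\int_\vp\Theta_{d'}(s_R^2-\zeta)B_\chi(\zeta)\ud\zeta=\id_{d=d'}\,|a|^{-1}\bigl(\chi(R)+\chi(-R)\bigr).
\]
\end{lemma}
\begin{proof}
For each of the three functions $h$ in question, \eqref{eq:Push} gives
\[
\int_\vp hB_\chi=\int_{U_d}\chi(R')\,\widetilde h(s_{R'})\ud R',\qquad \widetilde h(s)=\int_{\vm_d}h(s^2-w^2)\ud w .
\]
Here $h\geq0$, and the formulas for $\widetilde h$ below justify the interchange. The integral vanishes if $\widetilde h$ is constant almost everywhere. This is so for $h=1$, and for $h=v$ since $v(s^2-w^2)=v(s-w)+v(s+w)$.

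Let $h(\zeta)=\Theta_{d'}(s_R^2-\zeta)$ and suppose $d'\neq d$. On $\ell_d\times\ell_{d'}$ the form $w^2-w'^2$ is anisotropic, with absolute value $\max(|w|,|w'|)^2$. Hence $\widetilde h(s)$ is the full Gelfand--Leray volume of the level set through $(s,s_R)$. The similitudes of an anisotropic binary form are transitive on non-zero vectors and preserve these volumes. So $\widetilde h$ is constant for $s\neq0$.

If $d'=d$, then \eqref{eq:Log} and \eqref{eq:Formal} give $\widetilde h(s_{R'})=\kappa\bigl(v(s_{R'-R})+v(s_{R'+R})-1+v(d)\bigr)$. We conclude by Lemma \ref{lem:Gauss}.
\end{proof}

\begin{proposition}\label{prop:BesselBasis}
As $d$ varies and $\chi$ runs through the non-trivial characters of $U_d$ up to inversion, the $B_\chi$ form an orthogonal basis of $\{1,v\}^\perp\subset L^2(\vp)$. We have $\|B_\chi\|^2=\Vol(U_d)/|a|$.
\end{proposition}
\begin{proof}
Integrating Lemma \ref{lem:Inversion} against a character of $U_{d'}$ gives the orthogonality and the norms.

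Let $g\in L^2(\vp)$ be orthogonal to $1$, $v$ and all $B_\chi$. Put $G_d(s)=\int_\vp g(\zeta)\Theta_d(s^2-\zeta)\ud\zeta$ for $s\in\ell_d$. By \eqref{eq:Log} the function $R\mapsto G_d(s_R)$ is integrable on $U_d$, and all its Fourier coefficients vanish. For $|s|\geq1$ we have $G_d(s)=2|s|^{-1}\int g=0$. So $G_d=0$ almost everywhere, for each $d$.

Given $b\in F^\times$, choose $d$ and $c\in\ell_d$ with $c^2=4b$. Consider the integral $\int\psi(bw+\zeta/w)\ud^\times w$ for $\zeta\in\vp-\{0\}$. A shell $|w|=q^n$ contributes zero when $\max(|bw|,|\zeta/w|)>\max(q,|b|)$. So the truncations to $M^{-1}\leq|w|\leq M$ are $O_b(v(\zeta))$ and converge to a limit $\mathcal J(b\zeta)$. By \eqref{eq:Push}, for $M$ large in terms of $b$ this limit equals $\int_{|s|\leq M}\psi(cs)\Theta_d(s^2-\zeta)\ud s$. Writing $\widehat g(w)=\int g(\zeta)\psi(w\zeta)\ud\zeta$, we obtain
\[
0=\int_\vp g(\zeta)\mathcal J(b\zeta)\ud\zeta=\lim_{M\to\infty}\int_{M^{-1}\leq|w|\leq M}\psi(bw)\,\frac{\widehat g(1/w)}{|w|}\ud w .
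\]
The function $\widehat g(1/w)/|w|$ has the same $L^2$-norm as $g$, and we have shown that its Fourier transform vanishes. Hence $g=0$.
\end{proof}

\subsection{The Product Formula}

We begin with the additive group.

\begin{lemma}\label{lem:Linear}
Let $\alpha,\beta\in\Fb^\times$ with $\alpha^2,\beta^2\in\vp$. Let $\sigma\in\vm_d$ be different from the numbers $\pm\alpha\pm\beta$. Put
\begin{align*}
L_0&=\int_\vp\Theta\bigl((\zeta-(\alpha+\beta)^2)(\zeta-(\alpha-\beta)^2)\bigr)\,\Theta_d(\sigma^2-\zeta)\ud\zeta,\\
M_0&=\int_{\vm_d}\Theta_d(s^2-\alpha^2)\,\Theta_d((\sigma-s)^2-\beta^2)\ud s .
\end{align*}
Then $L_0-M_0$ depends only on $d$.
\end{lemma}
\begin{proof}
For $|\zeta|\geq1$ and $|s|\geq1$ the integrands are $2|\zeta|^{-1}\Theta_d(-\zeta)$ and $4|s|^{-2}$. These are integrable and independent of $\alpha,\beta,\sigma$. So it suffices to show that the complete integrals $L_1$ over $F$ and $M_1$ over $\ell_d$ agree. Both are locally constant in $\sigma\neq\pm\alpha\pm\beta$, because the polynomials involved have simple and pairwise distinct zeros. It is thus enough to treat almost all $\sigma$.

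By \eqref{eq:Push}, $M_1$ is the density of the image of $\mathrm d^\times u\ud^\times u'$ under the map
\[
\ell_d\times\ell_d\to\ell_d,\qquad(u,u')\mapsto\sigma=\tfrac12\bigl(u+\alpha^2/u+u'+\beta^2/u'\bigr).
\]
Use the coordinates $\rho=u'/u\in F^\times$ and $w=u+u'\in\ell_d$. The measure becomes $\mathrm d^\times\rho\ud^\times w$, and
\[
\sigma=\tfrac12(w+\zeta_\rho/w),\qquad\zeta_\rho=\alpha^2+\beta^2+\alpha^2\rho+\beta^2/\rho .
\]
Apply \eqref{eq:Push} to $w$, and then with $d=1$ to $\rho$. We get
\[
M_1=\int_{F^\times}\Theta_d(\sigma^2-\zeta_\rho)\ud^\times\rho
=\int_F\Theta\bigl((\zeta-\alpha^2-\beta^2)^2-4\alpha^2\beta^2\bigr)\Theta_d(\sigma^2-\zeta)\ud\zeta=L_1 .\qedhere
\]
\end{proof}

The next lemma says that integrals like $L_0$ depend only on leading terms.

\begin{lemma}\label{lem:Stable}
Let $r_\pm$ and $r'_\pm$ be the roots of two separable quadratic polynomials over $F$, all non-zero and of absolute value $<1$. Suppose that $r_\pm\mapsto r'_\pm$ is Galois equivariant, that $r_\pm\approx r'_\pm$, and that $r_+-r_-\approx r'_+-r'_-$. Then
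\[
\int_\vp\Theta\bigl((w-r_+)(w-r_-)\bigr)\Theta_d(w)\ud w=\int_\vp\Theta\bigl((w-r'_+)(w-r'_-)\bigr)\Theta_d(w)\ud w .
\]
\end{lemma}
\begin{proof}
Let $m=\max|r_\pm|$ and $e_\pm=r'_\pm-r_\pm$. There is a unique polynomial $p(w)=w(c_0+c_1w)$ with $p(r_\pm)=r'_\pm$. It lies in $F[w]$ by equivariance, and
\[
c_1=\frac{e_+/r_+-e_-/r_-}{r_+-r_-}=\frac{e_+-e_-}{r_+(r_+-r_-)}-\frac{e_-}{r_+r_-}.
\]
If $|r_+-r_-|=m$, the first expression gives $|c_1|<1/m$. Otherwise $|r_+|=|r_-|=m$, and the second one does. It follows that $c_0=1+e_+/r_+-c_1r_+\approx1$.

Hence $p(w)-p(w')\approx w-w'$ for all $w,w'\in\Fb$ of absolute value $\leq m$. So $p$ is a measure-preserving bijection of $\{w\in F:|w|\leq m\}$, with $p(w)\approx w$ and $p(w)-r'_\pm\approx w-r_\pm$. The two integrals over this ball are therefore equal. Outside it the integrands coincide.
\end{proof}

\begin{proposition}\label{prop:Product}
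Let $P,Q\in U-\{0\}$ with $X_P,X_Q\in F$. Then
\[
\int_\vp\Theta\bigl((\zeta-s_{P+Q}^2)(\zeta-s_{P-Q}^2)\bigr)B_\chi(\zeta)\ud\zeta=B_\chi(s_P^2)\,B_\chi(s_Q^2).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:Log} and Fubini's theorem, the two sides are the integrals of $\chi(R)L(R)$ and $\chi(R)M(R)$ over $U_d$, where
\begin{align*}
L(R)&=\int_\vp\Theta\bigl((\zeta-s_{P+Q}^2)(\zeta-s_{P-Q}^2)\bigr)\Theta_d(s_R^2-\zeta)\ud\zeta,\\
M(R)&=\int_{U_d}\Theta_d(s_{R'}^2-s_P^2)\,\Theta_d(s_{R-R'}^2-s_Q^2)\ud R' .
\end{align*}
It suffices to show that $L(R)-M(R)$ is constant for $R\neq\pm P\pm Q$.

Fix such an $R$. Put $\alpha=s_P$, and define $\sigma,\beta$ by $\sigma\pm\beta=s_{R\pm Q}$. A Galois automorphism sends $Q$ to $\pm Q$, and multiplies $R$ and $\sqrt d$ by the same sign. So $\sigma\in\vm_d$ and $\beta^2\in\vp$. By \eqref{eq:Formal} we have $\beta\approx s_Q$, and
\[
s_{R+iP+jQ}\approx\sigma+i\alpha+j\beta\qquad(i,j\in\{\pm1\}).
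\]
Thus Lemma \ref{lem:Linear} applies to $\alpha,\beta,\sigma$. We claim that $M(R)=M_0$ and $L(R)=L_0$, which will finish the proof.

The first equality holds because
\[
s_{R-R'}^2-s_Q^2\approx s_{R-Q-R'}\,s_{R+Q-R'}\approx(\sigma-s_{R'})^2-\beta^2 .
\]
For the second, put $r_\pm=s_R^2-s_{P\pm Q}^2$ and $r'_\pm=\sigma^2-(\alpha\pm\beta)^2$. Then
\[
r_\pm\approx s_{R-P\mp Q}\,s_{R+P\pm Q}\approx r'_\pm,\qquad r_--r_+\approx s_{2P}\,s_{2Q}\approx4\alpha\beta=r'_--r'_+ .
\]
A Galois automorphism multiplies $\beta$ and $s_Q$ by the same sign, since $\beta\approx s_Q$. It therefore swaps $r_\pm$ if and only if it swaps $r'_\pm$. After the substitutions $w=s_R^2-\zeta$ in $L(R)$ and $w=\sigma^2-\zeta$ in $L_0$, Lemma \ref{lem:Stable} gives $L(R)=L_0$.
\end{proof}

\section{Wild Eigenfunctions}\label{sec:Wild}

\subsection{The Hecke Property}

Let $\chi$ be a wild character of $E_d$ and put $\eps_e=\chi(T_e)\nu_e$. The map $T_e\mapsto\eps_e$ is a character of $E[2]$. For regular $P\in E_d$ put
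\[
m(P)=|aY_P|^{-1/2}\chi(P)\gamma(2as_P),\qquad\text{so that}\quad\ph_\chi(X_P)=m(P)+m(-P).
\]
We have $m(-P)=\overline{m(P)}$. By Lemma \ref{lem:Cells} we also have $m(P+R)=\chi(R)m(P)$ for $R\in U_d$.

\begin{lemma}\label{lem:Signs}
For regular $P\in E_d$ we have $|\tau_e'(X_P)|^{1/2}m(P+T_e)=\eps_em(P)$. Moreover $S_e\ph_\chi=\eps_e\ph_\chi$ and $\ph_\chi\in V^\perp$.
\end{lemma}
\begin{proof}
The formula for translation by $T_e$ gives $s_{P+T_0}=-s_P$ and $s_{P+T_t}=-s_{P+T_1}=((1-t)s_P)^{-1}$. The element $s_P^2$ is a unit in $dF^{\times2}$, and $v(2as_P)=v(a)$. Hence $\gamma(2as_{P+T_e})=\nu_e\gamma(2as_P)$, which is the first assertion.

It gives $S_e\ph_\chi=\eps_e\ph_\chi$ at regular points. On the singular cells this holds by definition. Finally, $\ph_\chi$ has mean zero on each regular cell by Lemma \ref{lem:Cells} (3). On the singular cells it is orthogonal to $V$ by Lemma \ref{lem:Inversion}.
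\end{proof}

\begin{lemma}\label{lem:Stationary}
Let $x=X_P$ and $y=X_Q$ be regular, with $P,Q\in E_{d'}$. The integral of $K(x,y,\cdot)\ph_\chi$ over the cell of $X_{P+Q}$ equals $m(P)m(Q)+m(-P)m(-Q)$ if $d'=d$, and vanishes otherwise.
\end{lemma}
\begin{proof}
Put $R=P+Q$, and suppose first that $R$ is regular. If $d'\neq d$, then $\ph_\chi$ vanishes on the cell. If $d'=d$, Lemmas \ref{lem:Germs} (4) and \ref{lem:Gauss} show that the integral is twice the real part of
\[
|Y_R|\,m(R)\,|aY_PY_QY_R|^{-1/2}\,\gamma\Bigl(\frac{-2a}{Y_PY_QY_R}\Bigr).
\]
Write $c_P=2as_P\in F^\times$, and likewise $c_Q,c_R$. We have $Y_P=-X_P/s_P$, and both $X_PX_QX_R$ and $a^2$ lie in $dF^{\times2}$. So the argument of $\gamma$ is $c_Pc_Qc_R$ times a square. The three factors have the same valuation, whence $\gamma(c_R)\gamma(c_Pc_Qc_R)=\gamma(c_P)\gamma(c_Q)$. The displayed quantity is therefore $m(P)m(Q)$.

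Suppose now that $R\in T_e+U$. By \eqref{eq:Symmetry} and Lemma \ref{lem:Signs} we may replace $P$ by $P+T_e$, and so assume $R\in U$. By Lemmas \ref{lem:Germs} (4) and \ref{lem:Inversion} the integral is $\id_{d=d'}|aY_P|^{-1}(\chi(R)+\chi(-R))$. If $d'=d$, then $m(Q)=\chi(R)\overline{m(P)}$, so that $m(P)m(Q)=|aY_P|^{-1}\chi(R)$.
\end{proof}

\begin{proposition}\label{prop:Hecke}
The function $\ph_\chi$ satisfies \eqref{eq:Eigen}.
\end{proposition}
\begin{proof}
We must show that $H_x\ph_\chi(y)=\ph_\chi(x)\ph_\chi(y)$. This assertion is symmetric in $x=X_P$ and $y=X_Q$. By \eqref{eq:Symmetry} and Lemma \ref{lem:Signs} it is also invariant under $x\mapsto\tau_ex$. So there are three cases. In each of them, the cells on which the kernel is flat contribute nothing, because $\ph_\chi\in V^\perp$.

(i) Let $x,y\in D_\infty$. The assertion follows from Lemma \ref{lem:Germs} (3) and Proposition \ref{prop:Product}.

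(ii) Let $x\in D_\infty$ and let $y$ be regular. Only the cell of $y$ contributes. If $Q\notin E_d$, both sides vanish. Otherwise Lemma \ref{lem:Germs} (2) gives
\[
H_x\ph_\chi(y)=|x|^{-1}\int_{U_d}\Theta_d(s_R^2-\zeta(x))\bigl(m(Q)\chi(R)+m(-Q)\chi(-R)\bigr)\ud R=\ph_\chi(x)\ph_\chi(y).
\]

(iii) Let $x,y$ be regular. Unless $P,Q\in E_d$, both sides vanish by Lemmas \ref{lem:Germs} (4) and \ref{lem:Stationary}. If $P,Q\in E_d$, apply Lemma \ref{lem:Stationary} to $(P,Q)$ and to $(P,-Q)$. The two contributions add up to $(m(P)+m(-P))(m(Q)+m(-Q))$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm:Wild}]
The group $E_d/U_d$ is finite by Lemma \ref{lem:Cells}. Choose a set $\mathcal R_d$ of representatives containing the $T_e$. Let $\chi_0$ be a non-trivial character of $U_d$, with additive parameter $a$. For $P\in\mathcal R_d$ define a function $\ph_{P,\chi_0}$, supported on the cell of $X_P$, by
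\begin{align*}
\ph_{P,\chi_0}(X_{P+R})&=|aY_P|^{-1/2}\gamma(2as_P)\chi_0(R)\qquad(P\text{ regular},\ R\in U_d),\\
\ph_{T_e,\chi_0}&=\nu_eS_e\bigl(|z|^{-1}B_{\chi_0}(\zeta(z))\id_{D_\infty}(z)\bigr).
\end{align*}
Let $d$ and $P$ vary, and let $\chi_0$ vary up to inversion. A regular cell is the image of two opposite cosets of some $U_d$. So the functions supported on it are multiples of the non-trivial characters of $U_d$, each occurring once. Together with Proposition \ref{prop:BesselBasis}, this shows that the $\ph_{P,\chi_0}$ form an orthogonal basis of $V^\perp$. Their squared norms are $\Vol(U_d)/|a|$.

For each extension $\chi$ of $\chi_0$ to $E_d$ we have $\ph_\chi=\sum_{P\in\mathcal R_d}\chi(P)\ph_{P,\chi_0}$. The square matrix $(\chi(P))_{\chi,P}$ is $[E_d:U_d]^{1/2}$ times a unitary matrix. Hence the $\ph_\chi$ form an orthogonal basis of $V^\perp$ with the stated norms. They are eigenfunctions by Proposition \ref{prop:Hecke}.
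\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Main}]
(1) Let $E^{(d)}$ be the twist of $E$ by $d$. The fiber of $H^1(F,E\rtimes\{\pm1\})\to F^\times/F^{\times2}$ over $d$ is $H^1(F,E^{(d)})/\{\pm1\}$. Tate duality \cite[I.3.4 and III.7.8]{Mi} identifies $H^1(F,E^{(d)})$ with the group of continuous characters of $E_d$. Only finitely many of these are trivial on $U_d$.

(2) For the two units $d$, the indices $[E_d:U_d]$ add up to $8$ plus twice the number of regular cells. Each of these $U_d$ has $(q-1)q^{n-2}$ characters with $|a|=q^n$. For the other two $d$ the index is $4$, and $U_d$ has $(q-1)q^{n-1}$ characters with $|a|=q^{n+1/2}$. It remains to divide by $2$.

(3) The character $\chi$ has finite order. By \eqref{eq:Push}, each $B_\chi(\zeta)$ is a rational linear combination of its values. The other factors in \eqref{eq:Wild} are roots of unity and powers of $\sqrt q$.
\end{proof}

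\section{Tame Eigenfunctions: Reductions and the Radial Case}\label{sec:Radial}

\subsection{A Dichotomy}

By Theorem \ref{thm:Wild} and self-adjointness, $V$ is stable under all $H_x$. By Theorem \ref{thm:EFK} it has a basis of eigenfunctions. From now on $\ph$ is one of them. Write $\ph(z)=|z|^{-1}g(\zeta(z))$ on $D_\infty$, and put
\[
I_j=\int_F\frac{\ph(z)\ud z}{\max(|z|,q^{-j})}\quad(0\leq j\leq N),\qquad M_j=\int_{\vp^j}\ph(z)\ud z\quad(1\leq j\leq N).
\]
Consider the weights $\delta^j/\max(|z|,q^{-j})$. From $\tau_1(z)=(z-t)/(z-1)$ and $\tau_0(z)=t/z$ we see that $S_1$ fixes each of them, and that $S_0$ swaps those with indices $j$ and $N-j$. This gives the last two of the relations
\begin{equation}\label{eq:IM}
I_j-I_{j-1}=\kappa q^jM_j,\qquad I_j=\eps_1I_j,\qquad\delta^jI_j=\eps_0\delta^{N-j}I_{N-j}.
\end{equation}

The next lemma uses the two leading terms of $H_x$ as $x\to\infty$; compare \cite[\S5]{EFK}.

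\begin{lemma}\label{lem:Dichotomy}
We have $g(\zeta)=\kappa(v(\zeta)-1)+\lambda$ for some $\lambda$. Put $\theta=\lambda/2+1/q$. Then $I_{v(y)}=\theta\ph(y)$ for all regular $y$, and $I_0=\theta(\lambda-\kappa)$.
\end{lemma}
\begin{proof}
Let $x\in D_\infty$ and put $\lambda(x)=g(\zeta(x))-\kappa(v(\zeta(x))-1)$. Let $y$ be regular. Outside its cell we have $|z-y|=\max(|z|,|y|)$. So \eqref{eq:Eigen}, Lemma \ref{lem:Germs} (2) and \eqref{eq:Log} give
\begin{equation}\label{eq:Sub1}
\lambda(x)\ph(y)=2I_{v(y)}-2\ph(y)/q .
\end{equation}
Next let $h=|z|^{-1}\id_{D_\infty}$. In Lemma \ref{lem:Germs} (3) we have $(s_{P+Q}^2-s_{P-Q}^2)^2\approx16\zeta(x)\zeta(y)$. That lemma, the symmetry of $K$, and \eqref{eq:Log} with $d=1$ give
\[
H_xh(y)=\begin{cases}\kappa|xy|^{-1}\bigl(v(\zeta(x))+v(\zeta(y))-1\bigr)&\text{if }y\in D_\infty,\\ 2q^{-1}|x|^{-1}&\text{if }y\in\vO .\end{cases}
\]
The identity $\int(H_xh)\ph=\ph(x)\int h\ph$ thus reads
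\begin{equation}\label{eq:Sub2}
\lambda(x)\int_\vp g=\kappa\int_\vp vg+\frac2q\Bigl(I_0-\int_\vp g\Bigr).
\end{equation}

Suppose that $\lambda(x)$ is not constant. Then $\ph$ vanishes at regular points, and $\int g=0$. Using the $S_e$ we get $I_0=0$, and then $\int vg=0$. Since $g$ is a linear combination of $1$ and $v$, this forces $g=0$ and $\ph=0$, which is absurd.

So $\lambda(x)=\lambda$ is constant. Summing geometric series we find
\begin{equation}\label{eq:Moments}
\int_\vp g=\frac{\lambda+1/q}{q},\qquad\kappa\int_\vp vg=\frac{\lambda+2/q}{q}.
\end{equation}
Now \eqref{eq:Sub1} and \eqref{eq:Sub2} become the two stated relations.
\end{proof}

We call $\ph$ \emph{radial} if $\theta\neq0$, and \emph{cuspidal} if $\theta=0$.

\subsection{Counting Bethe Pairs}

Suppose that $\mu|_{\vO^\times}$ is $1$ or $\eta$. Put $W_j=W_\mu(\varpi^j)$, $T=\xi+\xi^{-1}$ and $\Delta=1+\delta^2-\delta T$. Then
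\begin{equation}\label{eq:Recurrence}
W_{j+1}+W_{j-1}=TW_j\qquad(j\in\Z).
\end{equation}
Expanding \eqref{eq:cFunction} gives the initial values
\begin{align}
\Delta W_0&=2\kappa^2-(1+\delta^2)\Delta,&\Delta W_1&=\delta T^2+(1-3\delta^2)T-4\delta\kappa&&\text{if }\mu|_{\vO^\times}=1,\label{eq:InitialUnr}\\
W_0&=-(q+1)/q,&W_1&=-T/q&&\text{if }\mu|_{\vO^\times}=\eta .\label{eq:InitialQuad}
\end{align}

\begin{lemma}\label{lem:Count}
There are at most $N+3$ Bethe pairs with $\mu$ unramified. If $N\geq1$, there are at most $N(q-2)+1$ with $\mu$ ramified.
\end{lemma}
\begin{proof}
If $\mu|_{\vO^\times}$ is $1$ or $\eta$, the two choices of $\eps$ give the two conditions $W_{N-j}=\pm W_j$ for all $j$. By \eqref{eq:Recurrence} they are equivalent to
\[
W_{n+1}=\pm W_n\quad\text{if }N=2n+1;\qquad W_{n+1}=W_{n-1},\ \text{resp.}\ W_n=0\quad\text{if }N=2n .
\]
For unramified $\mu$ and $j\geq0$, the polynomial $\Delta W_j$ has degree $j+1$ in $T$. Also
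\begin{equation}\label{eq:NZero}
\Delta(W_1-W_{-1})=\kappa\bigl(\delta T^2+(1+\delta^2)T-8\delta\bigr).
\end{equation}
So the degrees of the two equations add up to $N+3$. If $\mu|_{\vO^\times}=\eta$, then $W_j$ has degree $j$, and the degrees add up to $N+1$.

There remain $(q-3)/2$ restrictions $\mu|_{\vO^\times}$ up to inversion. For each of them and each $\eps$, the equation \eqref{eq:Bethe} prescribes $\xi^N$. This gives $N(q-3)$ further pairs.
\end{proof}

\subsection{Radial Eigenfunctions}

\begin{proposition}\label{prop:Radial}
A radial eigenfunction has the form (1) or (2) of Theorem \ref{thm:Tame}.
\end{proposition}
\begin{proof}
If $\eps_1=-1$, all $I_j$ vanish by \eqref{eq:IM}, and Lemma \ref{lem:Dichotomy} gives the form (1).

Let $\eps_1=1$. Choose an unramified $\mu$ with $\Delta=\kappa^2/\theta$, and put $w_j=\delta^jI_j/\theta$. By Lemma \ref{lem:Dichotomy} we have $\ph(y)=|y|^{-1/2}w_{v(y)}$ at regular $y$. By the same lemma and \eqref{eq:InitialUnr},
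\[
w_0=\lambda-\kappa=2\theta-1-\delta^2=W_0 .
\]
Also $w_{N-j}=\eps_0w_j$ by \eqref{eq:IM}, and $\int g=\delta^2(w_0+1)$ by \eqref{eq:Moments}.

Suppose $N\geq1$. For $0<j<N$ all points of valuation $j$ are regular, so $M_j-M_{j+1}=\kappa\delta^jw_j$. With \eqref{eq:IM} this gives
\[
\theta\bigl((1+\delta^2)w_j-\delta(w_{j-1}+w_{j+1})\bigr)=\kappa^2w_j,
\]
which is the recurrence \eqref{eq:Recurrence}. Next split $I_0$ into the contributions of $\vp$, of the regular units, and of $D_1\cup D_\infty$. We get
\[
\theta w_0=M_1+(1-2\delta^2)w_0+2\delta^2(w_0+1),\qquad\text{that is,}\quad M_1=2\theta^2-(3+\delta^2)\theta+\kappa .
\]
By \eqref{eq:IM} we have $w_1=\delta w_0+\kappa M_1/(\delta\theta)$. Therefore
\[
\Delta w_1=\delta\bigl(2\kappa^2-(1+\delta^2)\Delta\bigr)+\delta^{-1}\bigl(2\kappa^3-\kappa(3+\delta^2)\Delta+\Delta^2\bigr)=\delta T^2+(1-3\delta^2)T-4\delta\kappa .
\]
So $w_j=W_j$ for $0\leq j\leq N$. The relation $W_{N-j}=\eps_0W_j$ holds for $j=0,1$, hence for all $j$. Thus $(\mu,\eps_0)$ is a Bethe pair.

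Suppose $N=0$. If $\eps_0=-1$, then $W_0=w_0=0$, as required. If $\eps_0=1$, splitting $I_0$ gives $\theta w_0=(1-3\delta^2)w_0+4\delta^2(w_0+1)$. This says that $2\theta^2-3(1+\delta^2)\theta+\kappa^2=0$, or equivalently $\delta T^2+(1+\delta^2)T-8\delta=0$. By \eqref{eq:NZero}, $(\mu,1)$ is a Bethe pair.
\end{proof}

\section{Tame Eigenfunctions: The Cuspidal Case}\label{sec:Cuspidal}

\subsection{Reduction to the Residue Field}

Let $\ph$ be cuspidal, so that $\lambda=-2/q$. Each valuation $1\leq j\leq N$ is attained by a regular point. So all $I_j$ vanish by Lemma \ref{lem:Dichotomy}, and \eqref{eq:IM} gives
\begin{equation}\label{eq:Vanishing}
\int_{v(z)\geq j}\ph(z)\ud z=0,\qquad\int_{v(z)<j}\ph(z)\,\frac{\mathrm dz}{|z|}=0\qquad(1\leq j\leq N).
\end{equation}
Put $Z=\PP^1(k)$ and $Z_0=\{\infty,0,1,\bar t\}$ if $N=0$. Put $Z=\PP^1(k)-\{0\}$ and $Z_0=\{\infty,1\}$ if $N\geq1$. The residue classes in $Z$ are cells, and those in $Z_0$ are the singular ones among them. For $e\in Z_0$ the map $\tau_e$ reduces to a permutation of $Z$.

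Define $u:Z\to\C$ as $-q$ times the mean value of $\ph$ on each class, using the mean value of $g$ at $\infty$. By \eqref{eq:Moments} we have $u(\infty)=1$, hence $u(e)=\eps_e$ for $e\in Z_0$. The sum of $u$ is zero because $I_0=0$.

For $\Psi\in k[z]$ of degree $\leq2$, let $\Psi(\infty)$ be the coefficient of $z^2$. Put
\[
\mathcal L_\Psi(u)=-\sum_{z\in Z}\eta(\Psi(z))u(z)+q\sum_{e\in Z_0,\ \Psi(e)=0}u(e).
\]

\begin{lemma}\label{lem:Reduction}
Let $x,y$ be regular of the same valuation $i$. Suppose that $\varpi^{-2i}\Phi(x,y,\cdot)$ lies in $\vO[z]$ and has unit discriminant, and let $\Psi$ be its reduction. Then
\[
\int_{\bar z\in Z}K(x,y,z)\ph(z)\ud z=q^{i-2}\mathcal L_\Psi(u).
\]
\end{lemma}
\begin{proof}
A class $z\in Z$ with $\Psi(z)\neq0$ contributes $-q^{i-2}(1+\eta(\Psi(z)))u(z)$. The same holds for a regular class with $\Psi(z)=0$, by Hensel's lemma and $\int_\vp\Theta=1/q$.

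Let $e\in Z_0$ with $\Psi(e)=0$. This class contains an $F$-rational root of $\Phi$, and $|\tau_e'(x)|=1$. By \eqref{eq:Symmetry}, Lemma \ref{lem:Germs} (4) and \eqref{eq:Push}, it contributes
\[
q^i\eps_e\int_{\vm_d}g(s_R^2-w^2)\ud w=q^i\eps_e\Bigl(\kappa\Bigl(\frac2{q-1}-\frac1q\Bigr)-\frac2{q^2}\Bigr)=q^{i-2}(q-1)u(e),
\]
where $d$ is a unit and $R\in U_d$. We add these contributions and use $\sum u=0$.
\end{proof}

Let $x,y$ be regular units, so that the lemma applies with $i=0$. If $N\geq1$, the kernel is constant on $\vp$, which contributes nothing by \eqref{eq:Vanishing}. Hence $u$ solves the system
\begin{equation}\label{eq:System}
\begin{gathered}
\sum_{z\in Z}u(z)=0,\qquad u(\infty)=1,\qquad u(e)u(z)=u(\tau_ez)\quad(e\in Z_0,\ z\in Z),\\
u(x)u(y)=\mathcal L_{\overline\Phi(x,y,\cdot)}(u)\quad(x,y\in Z-Z_0).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:RankOne}
If some solutions $u_i$ of \eqref{eq:System} form a basis of the functions on $Z$ with sum zero, then there is no other solution.
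\end{lemma}
\begin{proof}
Let $u=\sum m_iu_i$ be a solution. The system expresses every product $u(x)u(y)$ as a linear form in $u$. So $u\otimes u=\sum m_i\,u_i\otimes u_i$. The left side has rank one, hence exactly one $m_i$ is non-zero. Evaluating at $\infty$ shows that it equals $1$.
\end{proof}

\subsection{Finite Spherical Functions}\label{sec:Spherical}

Let $N\geq1$. We identify $Z$ with $k$ by $b=1-2/z$. Then $Z_0=\{\pm1\}$ and $\tau_1(b)=-b$. If $b_1,b_2,b_3$ correspond to $x,y,z$, then
\[
\overline\Phi(x,y,z)=\tfrac14(xyz)^2\,G,\qquad G=b_1^2+b_2^2+b_3^2-2b_1b_2b_3-1 .
\]
Let $A\subset\PGL_2(k)$ be the diagonal torus and $w_0$ the Weyl element. For $g\in\PGL_2(k)$ put $b(g)=(g_{11}g_{22}+g_{12}g_{21})/\det g$. The fiber over $b\neq\pm1$ is one double coset of $A$, with $(q-1)^2$ elements. The fiber over $1$ consists of $A$ and the double cosets of an upper and a lower unipotent element, each with $(q-1)^2$ elements. Also $b(gw_0)=-b(g)$.

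Let $\pi$ be one of the $(q-3)/2$ principal series, one of the $(q-1)/2$ cuspidal representations, or $\mathrm{St}\otimes\eta$. The character table \cite[\S5.2]{FH} shows that $\dim\pi^A=1$, and that $\Tr\pi(n)=\dim\pi-q$ for unipotent $n\neq1$. So $\omega(g)=\sum_{h\in A}\Tr\pi(gh)$ is $q-1$ times the matrix coefficient of the $A$-fixed unit vector. It satisfies
\begin{equation}\label{eq:Spherical}
\sum_{h\in A}\omega(g_1hg_2)=\omega(g_1)\omega(g_2),\qquad\omega(gw_0)=\pm\omega(g),\qquad\omega(1)=q-1,\qquad\omega(n)=-1,
\end{equation}
the last for triangular unipotent $n\neq1$. We define $u_\pi(b(g))=-\omega(g)$ for $g\notin A\cup Aw_0$.

\begin{lemma}\label{lem:Spherical}
For $N\geq1$ the solutions of \eqref{eq:System} are the $q-1$ distinct functions $u_\pi$. For non-cuspidal $\pi$ they are the functions $u_\mu$ of \eqref{eq:Legendre}, with $\mu\neq1$ up to inversion.
\end{lemma}
\begin{proof}
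We have $u_\pi(1)=1$ and $u_\pi(-b)=u_\pi(-1)u_\pi(b)$. Also $0=\sum_g\omega(g)=-(q-1)^2\sum_bu_\pi(b)$.

Let $b(g_i)=b_i\neq\pm1$, and identify $h\in k^\times$ with $\operatorname{diag}(h,1)$. Multiplying out, we get $b(g_1hg_2)=b_1b_2+\alpha h+\beta/h$ with $4\alpha\beta=(b_1^2-1)(b_2^2-1)$. So the value $b_3$ is taken $1+\eta(G)$ times. The product $g_1hg_2$ lies in $A$ for some $h$ if and only if $b_1=b_2$, and in $Aw_0$ if and only if $b_1=-b_2$. These are the conditions $G=0$ at $b_3=1$ and at $b_3=-1$. Such an $h$ is unique, and there $\omega$ equals $(q-1)u_\pi(\pm1)$ in place of $-u_\pi(\pm1)$. Thus the first identity in \eqref{eq:Spherical} is the last equation of \eqref{eq:System}.

The functions $\omega$ for distinct $\pi$ are linearly independent, and $\omega$ is recovered linearly from $u_\pi$. So Lemma \ref{lem:RankOne} applies.

Let $\pi$ be induced from $(\mu,\mu^{-1})$. This covers $\mathrm{St}\otimes\eta$ too, since $\eta\circ\det$ has no $A$-fixed vector. Let $b=b(g)\neq\pm1$, and represent $g$ by a matrix. Then $\omega(g)$ is the sum of $\mu(w)$ over the pairs $(h,\rho)$, where $\rho\in k$ is an eigenvalue of $gh$ and $w=\rho^2/(h\det g)$. For given $w$ these pairs correspond to the roots of
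\[
g_{11}\rho^2/\det g-(w+1)\rho+g_{22}w=0 .
\]
The discriminant is $w^2-2bw+1$, so $u_\pi(b)=u_\mu(b)$. Both functions equal $1$ at $b=1$ and have sum zero. Hence they agree everywhere.
\end{proof}

\subsection{The Bethe Equation}

\begin{proposition}\label{prop:Cuspidal}
If $N\geq1$, a cuspidal eigenfunction has the form (4) or (5) of Theorem \ref{thm:Tame}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:Spherical} we have $u=u_\pi$ for some $\pi$, and $\eps_1=u_\pi(-1)$. Note that $u_\mu(-1)=\mu(-1)$. It remains to find $\ph(y)$ for $j=v(y)$ in the range $0<j<N$.

\emph{Step 1.} Let $x$ be a regular unit. By \eqref{eq:Quadratic}, the polynomial $\Phi(x,y,yw)/(xy)^2$ is integral and reduces to $w^2-2b(x)w+1$, which has simple roots. By \eqref{eq:Vanishing} only $|w|=1$ contributes to $H_x\ph(y)$, and $\sum_{w\in k^\times}\ph(yw)=0$. Hence
\[
\ph(x)\ph(y)=q^{-1}\sum_{w\in k^\times}\eta(w^2-2b(x)w+1)\,\ph(yw).
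\]
If a character $\mu$ occurs in $w\mapsto\ph(\varpi^jw)$, it follows that $\mu\neq1$ and $u(b)=u_\mu(b)$ for $b\neq\pm1$. As above, this forces $u=u_\mu$. So for cuspidal $\pi$ the function $\ph$ vanishes on $|t|<|y|<1$, and has the form (5).

From now on let $u=u_\mu$, and extend $\mu$ to $F^\times$ by $\mu(\varpi)=1$. If $N=1$, then \eqref{eq:Bethe} and \eqref{eq:InitialQuad} show that some unramified twist of $\mu$ forms a Bethe pair with $\eps_0$, and we are done. Let $N\geq2$. For $0<v(z)=j<N$ we can write
\[
|z|^{1/2}\ph(z)=A_j\mu(z)+B_j\mu^{-1}(z)\quad\text{if }\mu\neq\eta,\qquad|z|^{1/2}\ph(z)=w_j\eta(z)\quad\text{if }\mu=\eta .
\]
The relation $S_0\ph=\eps_0\ph$ says that
\begin{equation}\label{eq:Reflection}
\mu(t)A_j=\eps_0B_{N-j},\qquad\text{resp.}\qquad\eta(t)w_j=\eps_0w_{N-j}.
\end{equation}
Put $A_0=J(\mu)$, $B_0=J(\mu^{-1})$ and $w_0=-(q+1)/q$. Define $A_N,B_N,w_N$ so that \eqref{eq:Reflection} holds for $0\leq j\leq N$. Recall that $J(\mu)J(\mu^{-1})=1/q$ for $\mu\neq\eta$, and that $J(\eta)=-1/q$.

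\emph{Step 2.} Let $v(x)=1$ and $0<j=v(y)<N$. In \eqref{eq:Quadratic} we have $-2A(x,y)\approx4xy$. For $v(z)=j$ the value $\Phi\approx4xyz$ has odd valuation, so $K=0$. We claim that
\begin{equation}\label{eq:Lower}
|xy|^{1/2}\int_{v(z)<j}K(x,y,z)\ph(z)\ud z=\begin{cases}
J(\mu^{-1})A_{j-1}\,\mu(y/x)+J(\mu)B_{j-1}\,\mu(x/y)&\text{if }\mu\neq\eta,\\
-q^{-1}w_{j-1}\,\eta(xy)&\text{if }\mu=\eta .
\end{cases}
\end{equation}

Let $j\geq2$. For $v(z)<j-1$ we have $K=2/|xz|$, and this range contributes nothing by \eqref{eq:Vanishing}. For $v(z)=j-1$ put $z=-4wy/x$. Then $\Phi/(16y^2)$ is integral and reduces to $w(w-1)$. So the function $|z|^{-1/2}\mu(z)$ contributes to the left side of \eqref{eq:Lower}
\[
\mu(-4y/x)\,q^{-1}\sum_{w\in k^\times}\mu(w)\eta(w(w-1))=J(\mu^{-1})\mu(y/x).
\]
The same holds for $\mu^{-1}$, which proves the claim for $j\geq2$.

Let $j=1$, and let $w\in k^\times$ be the reduction of $y/x$. Lemma \ref{lem:Reduction} applies with $i=1$. In the coordinate $b$ we have $\eta(\Psi)=\eta(w^2-2bw+1)$. For $w'\in k^\times$,
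\[
\sum_{b\in k}\eta\bigl((w^2-2bw+1)(w'^2-2bw'+1)\bigr)=\eta(ww')\bigl(q\,\id_{w'\in\{w,w^{-1}\}}-1\bigr).
\]
Insert \eqref{eq:Legendre} into $\mathcal L_\Psi(u_\mu)$. The sum over $Z_0$ adds $q\mu(w)$ exactly when $w=\pm1$. For all $w$ we obtain
\[
\mathcal L_\Psi(u_\mu)=q\bigl(\mu(w)+\mu^{-1}(w)\bigr)-\id_{\mu=\eta}\,(q-1)\eta(w).
\]
This is \eqref{eq:Lower} for $j=1$, by our choice of $A_0,B_0,w_0$.

\emph{Step 3.} Apply \eqref{eq:Symmetry} with $e=0$ to the variable $y$. It turns the range $v(z)>j$ into the range of \eqref{eq:Lower} for $t/y$. By \eqref{eq:Reflection}, the integral over $v(z)>j$, multiplied by $|xy|^{1/2}$, is therefore
\[
J(\mu)A_{j+1}\,\mu(xy)+J(\mu^{-1})B_{j+1}\,\mu^{-1}(xy),\qquad\text{resp.}\qquad-q^{-1}w_{j+1}\,\eta(xy).
\]
We now compare $H_x\ph(y)$ with $\ph(x)\ph(y)$, for $0<j<N$.

If $\mu\neq\eta$, the four characters of $(x,y)$ are independent. We get
\[
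A_1A_j=J(\mu)A_{j+1},\qquad B_1B_j=J(\mu^{-1})B_{j+1},\qquad A_1B_1=J(\mu)J(\mu^{-1}).
\]
With $\xi=A_1/J(\mu)$ this gives $A_j=J(\mu)\xi^j$ and $B_j=J(\mu^{-1})\xi^{-j}$ for $0\leq j\leq N$.

If $\mu=\eta$, we get $w_{j+1}+w_{j-1}=-qw_1w_j$. Choose $\xi$ with $\xi+\xi^{-1}=-qw_1$. By \eqref{eq:Recurrence} and \eqref{eq:InitialQuad} we have $w_j=W_j$ for $0\leq j\leq N$.

In both cases put $\mu'(z)=\mu(z)\xi^{v(z)}$. Then $\ph(z)=|z|^{-1/2}W_{\mu'}(z)$ for $|t|<|z|<1$, and \eqref{eq:Reflection} shows that $(\mu',\eps_0)$ is a Bethe pair.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:Tame}]
The shape on $D_\infty$ is given by Lemma \ref{lem:Dichotomy}. By \eqref{eq:DimV} there are exactly $N(q-1)+q+5$ tame eigenfunctions.

By Proposition \ref{prop:Radial} and Lemma \ref{lem:Count}, at most $2+(N+3)$ of them are radial. If $N\geq1$, then by Proposition \ref{prop:Cuspidal} and Lemma \ref{lem:Count} at most $(N(q-2)+1)+(q-1)$ are cuspidal. If $N=0$, a cuspidal eigenfunction is recovered linearly from $u$, which has sum zero. So there are at most $q$ of them.

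In both cases these upper bounds add up to $N(q-1)+q+5$, so each is attained. Hence every entry in (1), (2), (4) and (5) occurs, distinct entries give distinct functions, and the numbers of Bethe pairs are as stated. If $N=0$, the $q$ functions $u$ form a basis of the functions with sum zero. By Lemma \ref{lem:RankOne} they are all the solutions of \eqref{eq:System}.
\end{proof}

\end{document}
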